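\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{hyp}[lemma]{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nx}[2]{\left\|#1\right\|_{L^{\exp(#2)}}}

\title{Sharp convergence rates for random walk approximations\\ of mean field BSDEs}
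\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact worst case rate of the random walk scheme for mean field BSDEs whose data are $\ep$-H\"older in space and locally $\alpha$-H\"older in time. In dimension one, Djehiche, H.~Geiss, S.~Geiss, Labart and Nyk\"anen obtained the rate $n^{-(\alpha\wedge\frac\ep2)}$ up to logarithmic factors. We show, in every dimension and without further hypotheses, that the rate is exactly $n^{-(\alpha\wedge\frac\ep2)}$ for the value function, for $Y$ in the supremum norm and for $Z$ in $L^2(dt)$. There is one exception: for $\ep=1$ the exact rate for $Y$ in the supremum norm is $n^{-\alpha}+n^{-1/2}\log n$. The upper bounds hold in spaces of exponential type, and the lower bounds hold for all couplings. The main tool is a coupling of the simple random walk $S$ with a Brownian motion $W$ such that $\sup_k\E e^{|S_k-W_k|/c}\le2$. It strengthens the Koml\'os--Major--Tusn\'ady theorem for this walk and has an elementary proof.
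\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $0\le t_o<T$, let $B=(B_s)_{s\in[0,T]}$ be a $d$-dimensional standard Brownian motion, and let $\xi$ be an $\R^d$-valued random variable independent of $B$. Put $B^{t,x}_s:=x+B_s-B_t$ and write $[\eta]$ for the law of $\eta$. The subject of this article is the discretization of the mean field BSDE
\begin{equation}\label{eq:BSDE}
Y^{t,x}_s=g(B^{t,x}_T)+\int_s^Tf\big(r,B^{t,x}_r,Y^{t,x}_r,Z^{t,x}_r,[Y^{t_o,\xi}_r],[Z^{t_o,\xi}_r]\big)\,dr-\int_s^TZ^{t,x}_r\cdot dB_r
\end{equation}
for $t_o\le t\le s\le T$, where $(Y^{t_o,\xi},Z^{t_o,\xi})$ is the solution started from $(t_o,\xi)$. The functions $g$ and $f$ are $\ep$-H\"older in $x$. The generator is locally $\alpha$-H\"older in time and Lipschitz in its other arguments, the laws being compared in the quadratic Wasserstein distance $\cW_2$. Assumption \ref{hyp} gives the precise conditions. Equations of this type go back to \cite{BDLP09,BLP09}.

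\paragraph{The random walk scheme}\ \smallskip

Let $h:=T/n$ and $t_k:=kh$. By $\underline t$ and $\overline t$ we denote $t$ rounded down and up to this grid, and $j$ is the index with $t_j=\underline{t_o}$. Let $\zeta,\zeta_1,\zeta_2,\dots$ be independent and uniformly distributed on $\{-1,1\}^d$, and set
\begin{gather*}
B^n_t:=\sqrt h\sum_{1\le k\le t/h}\zeta_k,\qquad B^{n,t,x}_s:=x+B^n_s-B^n_t\quad(s\ge\underline t),\\
Q\varphi(x):=\E\varphi(x+\sqrt h\zeta),\qquad \nabla^h\varphi(x):=h^{-\frac12}\,\E[\varphi(x+\sqrt h\zeta)\,\zeta].
\end{gather*}
The scheme starts from $U_n:=g$ and computes, for $k=n-1,\dots,j$, the function $\Delta_k:=\nabla^hU_{k+1}$ and the solution $U_k$ of
\begin{equation}\label{eq:scheme}
U_k(x)=QU_{k+1}(x)+hf\Big(t_{k+1}\wedge t_{n-1},x,U_k(x),\Delta_k(x),\big[U_{k+1}(B^{n,t_o,\xi}_{t_{k+1}})\big],\big[\Delta_k(B^{n,t_o,\xi}_{t_k})\big]\Big).
\end{equation}
We put $U^n(s,\cdot):=U_k$ and $\Delta^n(s,\cdot):=\Delta_k$ if $\underline s=t_k$. These functions approximate $u(t,x):=Y^{t,x}_t$ and its gradient $\nabla u$.

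A \emph{coupling} is a pair $(\cB,\cB^n)$ of copies of $B$ and $B^n$ on one probability space. It carries the processes
\[
\cY^{t,x}_s=u(s,\cB^{t,x}_s),\quad \cZ^{t,x}_s=\nabla u(s,\cB^{t,x}_s),\quad
\cY^{n,t,y}_s=U^n(s,\cB^{n,t,y}_s),\quad \cZ^{n,t,y}_s=\Delta^n(s,\cB^{n,t,y}_s).
\]
The first two solve \eqref{eq:BSDE}. For $d=1$ the last two form the solution of the random walk BSDE of \cite{DGGLN}, up to the values of $\cZ^{n,t,y}$ at the grid points. We are interested in the pathwise errors
\[
\cE_Y:=\sup_{s\in[t,T]}|\cY^{t,x}_s-\cY^{n,t,y}_s|,\qquad
\cE_Z:=\Big(\int_t^T|\cZ^{t,x}_s-\cZ^{n,t,y}_s|^2ds\Big)^{\frac12},
\]
measured in the norms $\nx\eta\gamma:=\sup_{p\ge1}p^{-\gamma}\|\eta\|_{L^p}$. Throughout,
\[
\varrho_n:=n^{-(\alpha\wedge\frac\ep2)}\qquad\text{and}\qquad \omega_n(x):=\varrho_n+\frac{|x|^\ep}{n}.
\]

\paragraph{Previous results}\ \smallskip

For BSDEs without mean field terms, the convergence of the scheme is due to Briand, Delyon and M\'emin \cite{BDM01}. Rates based on the Skorokhod embedding, of order $n^{-1/4}$ at best, were found in \cite{GLL20a,GLL20b}. Briand, Ch.~Geiss, S.~Geiss and Labart \cite{BGGL21} reached the rate $\varrho_n$ for the Wasserstein distance between the marginals at a fixed time.

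The closest work is that of Djehiche, H.~Geiss, S.~Geiss, Labart and Nyk\"anen \cite{DGGLN}, who treat the mean field equation and whole paths for $d=1$. For each $\beta>\frac12$, their Theorem 1.1 gives
\[
|u(t,x)-U^n(t,x)|\le c\,(1+|x|)^\ep(\log n)^\beta\varrho_n,
\]
together with a bound for $\cE_Z$ under an arbitrary coupling that contains the same logarithm. Their Theorem 1.2 uses the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT} and yields, for $x=y$,
\begin{align*}
\nx{\cE_Y}{\ep}&\le c\,(1+|x|)^\ep(\log n)^{\ep\vee\beta}\varrho_n,\\
\nx{\cE_Z}{\ep+\beta}&\le c\,\big[(\log n)^{\ep+\beta}n^{-\frac\ep2}+(1+|x|)^\ep(\log n)^\beta\varrho_n\big].
\end{align*}
They also note a lower bound of order $\sqrt{(\log n)/n}$ for $\cE_Y$ when $\ep=1$, and they list the case $d>1$ as an open problem. We know of no later improvement of these estimates.

\paragraph{Main results}\ \smallskip

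Unless stated otherwise, $c$ depends only on the parameters $\Theta$ of Section \ref{sec:notation}, where $n_0$ is defined as well. The first theorem removes the factor $(\log n)^\beta$ from \cite[Theorem 1.1]{DGGLN} and holds for all $d$.

\begin{thm}\label{thm:general}
Suppose Assumption \ref{hyp}, $n\ge n_0$, $t\in[t_o,T[$ and $x,y\in\R^d$. Then
\begin{equation}\label{eq:pointwise}
|u(t,x)-U^n(t,y)|+\sqrt{T-t}\;|\nabla u(t,x)-\Delta^n(t,y)|\le c\,\big[|x-y|^\ep+\omega_n(y)\big].
\end{equation}
For every coupling, with $D_*:=\sup_{s\in[t,T]}|\cB^{t,x}_s-\cB^{n,t,y}_s|$, there are random variables $\Xi_1,\Xi_2\ge0$ such that
\begin{equation}\label{eq:general}
\cE_Z\le\Xi_1D_*^\ep+\Xi_2\,\omega_n(y)\qquad\text{and}\qquad\nx{\Xi_1}{1/2}+\nx{\Xi_2}{1/2}\le c.
\end{equation}
In addition, $\Xi_1\le c$ if $\ep<1$, and $\Xi_1\le c\sqrt{1+\log^+(1/D_*)}$ if $\ep=1$.
\end{thm}

Under every coupling $\E D_*$ is at least of order $n^{-1/2}\log n$. Nevertheless, a suitable coupling keeps this logarithm out of all pathwise errors but one.

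\begin{thm}\label{thm:path}
Suppose Assumption \ref{hyp}, $n\ge n_0$ and $t\in[t_o,T[$. There is a coupling, depending only on $(T,d,n,t)$, such that the following holds for all $x,y\in\R^d$.
\begin{enumerate}[\rm(i)]
\item If $0<\ep<1$, then
\begin{equation}\label{eq:path<1}
\nx{\cE_Y}{\ep}+\nx{\cE_Z}{\ep\vee\frac12}\le c\,\big[|x-y|^\ep+\omega_n(y)\big].
\end{equation}
\item If $\ep=1$ and $\gamma>\frac32$, then, with $c_\gamma=c_\gamma(\Theta)$,
\begin{align}
\nx{\cE_Y}{1}&\le c\,\Big[|x-y|+\omega_n(y)+\frac{\log n}{\sqrt n}\Big],\label{eq:pathY1}\\
\sup_{s\in[t,T]}\nx{\cY^{t,x}_s-\cY^{n,t,y}_s}{1}+\nx{\cE_Z}{\gamma}&\le c_\gamma\big[|x-y|+\omega_n(y)\big].\label{eq:pathZ1}
\end{align}
\end{enumerate}
\end{thm}

These norms are at least as strong as those in \cite[Theorem 1.2]{DGGLN}. The next theorem shows that the dependence on $n$ cannot be improved for any pair $(\ep,\alpha)$. The data in its first item depend on $n$, but their parameters $\Theta$ do not. It applies in all dimensions, by letting the data depend on one coordinate.

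\begin{thm}\label{thm:lower}
Let $d=T=1$, $t=t_o=0$, $\xi=0$ and $\ep,\alpha\in\,]0,1]$, and take $x=y=0$ in $\cE_Y$ and $\cE_Z$. There is an absolute constant $c>0$ such that for all large $n$ the following holds.
\begin{enumerate}[\rm(i)]
\item There are data $(g,f)$ satisfying Assumption \ref{hyp} with $K=14$ and $L=0$ such that, for every coupling,
\[
\cE_Y\ge|u(0,0)-U^n(0,0)|\ge\varrho_n/c\qquad\text{and}\qquad\E\,\cE_Z\ge\varrho_n/c.
\]
\item If $g(x)=x$ and $f=0$, then $\E\,\cE_Y\ge\frac{\log n}{c\sqrt n}$ for every coupling.
\item If $g(x)=|x|^\ep$ and $f(t,x,y,z,\mu,\nu)=y$, then $\lim_{x\to\infty}|x|^{-\ep}|u(0,x)-U^n(0,x)|\ge\frac1n$.
\end{enumerate}
\end{thm}

In computations $\xi$ is usually replaced by a discrete random variable. The following statement sharpens \cite[Corollary 1.3]{DGGLN}.

\begin{cor}\label{cor:initial}
Let the scheme \eqref{eq:scheme} be run with $\xi'$ in place of $\xi$, where $\E|\xi'|^{2\ep}\le K$. Then Theorems \ref{thm:general} and \ref{thm:path} remain true after $\inf\||\xi-\xi'|^\ep\|_{L^2}$ is added to $\omega_n$. The infimum is over all joint laws of $(\xi,\xi')$ with the given marginals.
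\end{cor}

Theorem \ref{thm:path} rests on a result about the random walk alone.

\begin{thm}\label{thm:coupling}
There are an absolute constant $c>0$ and a probability space carrying a simple random walk $(S_k)_{k\ge0}$ and a one-dimensional standard Brownian motion $W$ such that
\[
\sup_{k\ge0}\E\exp\big(|S_k-W_k|/c\big)\le2.
\]
\end{thm}

A union bound gives $\P(\max_{k\le n}|S_k-W_k|>c\log n+a)\le2e^{-a/c}$, which is the theorem of \cite{KMT} for the simple random walk. For one prescribed time $k$, a coupling with a bounded exponential moment is well known, see \cite{Cha12}. We are not aware of an earlier coupling that achieves this for all $k$ at once. The constructions in \cite{KMT,Cha12} bisect time, and their estimates lose a constant at each of about $\log n$ levels.

\paragraph{Techniques}

\begin{enumerate}[(a)]
\item \emph{Replacement instead of bisection.} We couple $S_k$ with $\frac12S'_{4k}$, where $S'$ is a second walk, and iterate. Comparing these two binomial laws instead of a binomial and a normal law is an idea used by Krishnapur \cite{Kri20} for a single time. To couple whole paths we exchange one step at a time, as in Lindeberg's proof of the central limit theorem. The later steps absorb each exchange through a coupling that runs backward in time. Since three moments match, an exchange is still visible $r$ steps later only with probability $O(r^{-3/2})$, which is summable.

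\item \emph{One comparison for all terms.} The law of $Z$ contributes an error $\varrho_n(T-s)^{-1/2}$ to the generator. This singularity is not square integrable, which is the origin of $(\log n)^\beta$ in \cite{DGGLN}. We insert $u$ directly into the scheme and use a Volterra inequality in which the singularity appears to the first power. The square integral of the gradient error is then read off from a bounded martingale. As in \cite{DGGLN}, exponential tails come from a BMO bound.

\item \emph{Localization at the terminal time.} For $\ep<1$ the solution is rough only near $T$, and over a short time span the coupling error is smaller. For $\ep=1$ all scales $T-s$ contribute to $\cE_Z$. We control them by a version of the Littlewood--Paley function $g^*_\lambda$ (see \cite[Chapter IV]{Ste70}), which we decouple from the coupling error.
\end{enumerate}

\paragraph{Organization of the article}\ \smallskip

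Sections \ref{sec:notation} and \ref{sec:spaces} contain the assumptions and some facts on exponential integrability. Theorem \ref{thm:coupling} is proved in Section \ref{sec:rw}. Section \ref{sec:reg} treats the regularity of $u$, Section \ref{sec:local} the local errors of the scheme, and Section \ref{sec:global} their propagation. The remaining main results are deduced in Section \ref{sec:proofs}.

\paragraph{Open problems}\ \smallskip

Forward processes given by an SDE, the other question raised in \cite{DGGLN}, are not treated here. We also do not know the smallest admissible tail exponent $\gamma$ in \eqref{eq:pathZ1}.

\section{Notation and assumptions}\label{sec:notation}

We write $|\varphi|_\ep:=\sup_{x\ne x'}|\varphi(x)-\varphi(x')|/|x-x'|^\ep$, and $\cP_2$ for the probability measures with a finite second moment.

\begin{hyp}\label{hyp}
There are $\ep,\alpha\in\,]0,1]$ and $K,L\ge0$ with the following properties.
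\begin{enumerate}[\rm(i)]
\item The function $g:\R^d\to\R$ satisfies $|g(0)|\le K$ and $|g|_\ep\le K$.
\item The function $f:[t_o,T[\times\R^d\times\R\times\R^d\times\cP_2(\R)\times\cP_2(\R^d)\to\R$ satisfies $|f(t_o,0,0,0,\delta_0,\delta_0)|\le K$ and
\begin{multline*}
|f(t,x,y,z,\mu,\nu)-f(t',x',y',z',\mu',\nu')|\le K\frac{|t-t'|^\alpha}{(T-t\vee t')^{1/2}}+K|x-x'|^\ep\\
+L\big(|y-y'|+|z-z'|+\cW_2(\mu,\mu')+\cW_2(\nu,\nu')\big).
\end{multline*}
\item One has $\E|\xi|^{2\ep}\le K$.
\end{enumerate}
\end{hyp}

For $d=1$ this is \cite[Assumption 2.1]{DGGLN} without the square integrability of $f(\cdot,0,0,0,\delta_0,\delta_0)$. We set
\[
\Theta:=(T,d,\ep,\alpha,K,L)\qquad\text{and}\qquad n_0:=\max\Big\{2TL,\frac{2T}{T-t_o}\Big\}.
\]
This threshold does not exceed the one in \cite{DGGLN}. For $n\ge n_0$ we have $hL\le\frac12$, so \eqref{eq:scheme} determines continuous functions $U_k$ of growth $O(1+|x|^\ep)$.

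Since $t_j$ may be smaller than $t_o$, we put $f(s,\cdot):=f(t_o,\cdot)$ and $B^{t_o,\xi}_s:=\xi$ for $0\le s<t_o$. Item (ii) then holds on $[0,T[$, and neither \eqref{eq:BSDE} nor \eqref{eq:scheme} is affected. The value of $c$ may change from line to line.

\section{The function spaces \texorpdfstring{$L^{\exp(\gamma)}$}{Lexp}}\label{sec:spaces}

Our norms are equivalent to the quasi-norms of the same name in \cite[Section 3]{DGGLN}. We use three standard facts.

\begin{enumerate}[(E1)]
\item If $\nx\eta1\le a$, then $\E e^{|\eta|/(2ea)}\le2$. If $\E e^{|\eta|/a}\le A$, then $\nx\eta1\le aA$. These follow from the exponential series and from $r^p\le p^pe^r$. By Jensen's inequality, $\nx{|\eta|^\gamma}{\gamma}\le\nx\eta1^\gamma$ for $0<\gamma\le1$.

\item (Energy inequality.) Let $\phi\ge0$ be progressively measurable with $\E[\int_s^T\phi_r\,dr\,|\,\cF_s]\le a$ for all $s\in[t,T]$. Ordering the integration variables and conditioning successively gives $\E(\int_t^T\phi_r\,dr)^m\le m!\,a^m$. Hence $\|\int_t^T\phi_r\,dr\|_{L^{\exp(1)}}\le2a$. The same holds for adapted sums with $\E[\sum_{l\ge k}\phi_l\,|\,\cF_k]\le a$ for all $k$.

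\item Let $(\cG_i)$ be a filtration, let $E_i\in\cG_{i+1}$ be finitely many events, and put $N:=\sum_i\ind_{E_i}$ and $\Pi:=\sum_i\P(E_i|\cG_i)$. If $\nx\Pi1\le a$, then $\nx N1\le c(a)$. Indeed, choose $\lambda$ with $e^{2\lambda}-1=1/(2ea)$. Successive conditioning gives $\E e^{2\lambda N-\Pi/(2ea)}\le1$, so $\E e^{\lambda N}\le\sqrt2$ by the Cauchy--Schwarz inequality and (E1).
\end{enumerate}

\section{Random walk approximation of the Brownian motion with bounded error}\label{sec:rw}

Up to the end of the proof of Theorem \ref{thm:coupling} all constants are absolute. Call a pair $(X,X')$ of random variables \emph{admissible} if both are symmetric, they have the same variance, and they take values in the same one of the two sets $\{0,\pm2,\pm4\}$ and $\{\pm1,\pm3\}$. Their first three moments then agree. Let $R$ be an independent simple random walk. For $l\ge1$ put
\[
m_l(a):=\E[X\,|\,X+R_l=a],\qquad m'_l(a):=\E[X'\,|\,X'+R_l=a],\qquad\theta_l(a):=\frac{|a|}l+\frac1{\sqrt l}.
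\]

\begin{lemma}\label{lem:ratio}
There are $\theta_*\in\,]0,\frac14]$ and $c>0$ such that for every admissible pair, and all $l,a$ with $\P(X+R_l=a)>0$ and $\theta:=\theta_l(a)\le\theta_*$, one has $\P(X'+R_l=a)>0$ and
\[
\Big|\frac{\P(X'+R_l=a)}{\P(X+R_l=a)}-1\Big|+|m_l(a)-m'_l(a)|\le c\,\theta^3.
\]
\end{lemma}

\begin{proof}
Let $b(r):=\P(R_l=r)$. Note that $1/l\le\theta^2$, and that $|a|+6\le l$ if $\theta_*$ is small. For $r\equiv l\pmod 2$ with $|r-a|\le4$ we have $\frac{r+1}{l+1}=O(\theta)$, and therefore
\[
\log\frac{b(r+2)}{b(r)}=\log\frac{1-\frac{r+1}{l+1}}{1+\frac{r+1}{l+1}}=-\frac{(r+2)^2-r^2}{2(l+1)}+O(\theta^3).
\]
Hence there is $\kappa=\kappa(l,a)>0$ such that, for all $x$ in the common set of values,
\[
\frac{b(a-x)}{\kappa}=\exp\Big(\frac{2ax-x^2}{2(l+1)}+O(\theta^3)\Big)=q(x)+O(\theta^3),\qquad q(x):=1+\frac{2ax-x^2}{2(l+1)}+\frac{a^2x^2}{2(l+1)^2}.
\]
Since $q$ is quadratic, $\E q(X)=\E q(X')=1+O(\theta)$ and $\E Xq(X)=\E X'q(X')$. The claim follows from $\P(X+R_l=a)=\E b(a-X)$, from $m_l(a)=\E[Xb(a-X)]/\E b(a-X)$, and from the same formulas for $X'$.
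\end{proof}

The next lemma says that a change of the starting point from $X$ to $X'$ can be absorbed quickly.

\begin{lemma}\label{lem:absorb}
Let $(X,X')$ be admissible and $J\in\N$. There are copies $A$ of $(X+R_l)_{l=0}^J$ and $A'$ of $(X'+R_l)_{l=0}^J$ on one probability space such that
\begin{enumerate}[\rm(i)]
\item $\P(A_J\ne A'_J)\le cJ^{-3/2}$,
\item $\max_l|A_l-A'_l|\le8$ on $\{A_J=A'_J\}$,
\item for $0\le r<J$ and $p\ge1$,
\[
\big\|\P(A_r\ne A'_r,\ A_J=A'_J\,|\,A)\big\|_{L^p}\le c\min\Big\{1,\Big(\frac p{r+1}\Big)^{3/2}\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta_l:=\theta_l(A_l)$. Khintchine's inequality and Doob's inequality for the reversed martingale $R_l/l$ give
\begin{equation}\label{eq:theta}
\Big\|\max_{l\le i\le J}\theta_i^3\Big\|_{L^p}\le c\,(p/l)^{3/2},\qquad 1\le l\le J.
\end{equation}
By Lemma \ref{lem:ratio}, the total variation distance between $X+R_J$ and $X'+R_J$ is at most $c\,\E\theta_J^3+\P(\theta_J>\theta_*)\le cJ^{-3/2}$. We let $(A_J,A'_J)$ be a maximal coupling, which proves (i).

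The time reversal of $(X+R_l)$ is a Markov chain. The steps of $R$ are exchangeable, so $\E[R_l-R_{l-1}\,|\,X+R_l=a]=(a-m_l(a))/l$. Thus the reversed chain moves from $a$ at time $l$ to $a-1$ with probability
\[
\pi_l(a):=\frac12+\frac{a-m_l(a)}{2l},
\]
and to $a+1$ otherwise. Define $\pi'_l$ in the same way from $m'_l$. Take independent uniform variables $\mathsf U_1,\dots,\mathsf U_J$ on $[0,1]$, independent of $(A_J,A'_J)$, and set
\[
A_{l-1}:=A_l+1-2\cdot\ind_{\{\mathsf U_l\le\pi_l(A_l)\}},\qquad A'_{l-1}:=A'_l+1-2\cdot\ind_{\{\mathsf U_l\le\pi'_l(A'_l)\}}.
\]
Then $A$ and $A'$ have the required laws.

(ii) The difference $A_l-A'_l$ is even and changes by at most $2$ in each step. If it equals $8$, then $\pi_l(A_l)\ge\pi'_l(A'_l)$ because $|m_l|,|m'_l|\le4$. So it cannot increase in the next backward step. The value $-8$ is symmetric.

(iii) On the event in question there is an $l>r$ with $A_l=A'_l$ and $A_{l-1}\ne A'_{l-1}$. If $\theta_l\le\theta_*$, then Lemma \ref{lem:ratio} forces $|\mathsf U_l-\pi_l(A_l)|\le c\,\theta_l^3/l$. Given the whole path $A$, the variable $\mathsf U_l$ is uniform on one of the intervals $[0,\pi_l(A_l)]$ and $]\pi_l(A_l),1]$. If $\theta_l\le\theta_*$, both have length at least $\frac14$, since $|A_l-m_l(A_l)|/l\le\theta_*+4\theta_*^2\le\frac12$. Consequently
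\[
\P(A_r\ne A'_r,\ A_J=A'_J\,|\,A)\le\theta_*^{-3}\max_{l>r}\theta_l^3+c\sum_{l>r}\frac{\theta_l^3}l,
\]
and \eqref{eq:theta} completes the proof.
\end{proof}

\begin{prop}\label{prop:doubling}
For every $N\in\N$ there are simple random walks $(S_k)_{k\le N}$ and $(S'_k)_{k\le4N}$ on one probability space with $\max_{k\le N}\nx{S_k-\frac12S'_{4k}}{1}\le c$.
\end{prop}

\begin{proof}
It suffices to couple $S$ with a copy $V$ of $(\frac12S'_{4k})_{k\le N}$. The increments of $V$ are independent, symmetric, integer valued, bounded by $2$, and of variance $1$. We will round $V_i$ to the lattice $i+2\mathbb Z$ on which $S_i$ lives. For an integer $a$ let
\[
\mathfrak r_a:=\tfrac12\delta_{-1}+\tfrac12\delta_1\ \text{ if $a$ is odd},\qquad
\mathfrak r_a:=\tfrac18\delta_{-2}+\tfrac34\delta_0+\tfrac18\delta_2\ \text{ if $a$ is even}.
\]
Both laws are symmetric and have variance $1$. Fix an integer $H>N$. A \emph{hybrid of order $i$} is a family $\big(V_0,\dots,V_i,\eta_i,(M^i_k)_{k=i}^H\big)$ with three properties:
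\begin{itemize}
\item $(V_0,\dots,V_i)$ has the law described above;
\item given $(V_0,\dots,V_i)$, the variable $\eta_i$ has the law $\mathfrak r_{V_i-i}$;
\item $M^i_i=V_i+\eta_i$, and the increments of $M^i$ are those of a simple random walk independent of $(V_0,\dots,V_i,\eta_i)$.
\end{itemize}

\underline{Construction.} We start with $V_0:=0$ and $M^0:=\eta_0+S$. Suppose that hybrids up to order $i<N$ have been built, and let $\cG_i$ be the $\sigma$-algebra they generate. Given $(V_0,\dots,V_i)$, the path
\[
A_l:=M^i_{i+1+l}-V_i,\qquad0\le l\le J:=H-i-1,
\]
is distributed as $(X+R_l)$, where $X$ is the sum of $\eta_i$ and an independent sign. Let $X'$ have the conditional law, given $(V_0,\dots,V_i)$, of $V_{i+1}-V_i+\eta_{i+1}$ in a hybrid of order $i+1$. Both $X$ and $X'$ are congruent to $i+1-V_i$ modulo $2$, are bounded by $4$, and have variance $2$. Both are symmetric, because changing the sign of $V_{i+1}-V_i$ preserves the parity of $V_{i+1}$. So the pair is admissible.

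Using new independent randomness, draw $A'$ from its conditional law given $A$ in Lemma \ref{lem:absorb}. Then draw $(V_{i+1},\eta_{i+1})$ from its conditional law given $V_i$ and $V_{i+1}-V_i+\eta_{i+1}=A'_0$, and put $M^{i+1}_{i+1+l}:=V_i+A'_l$. Given $(V_0,\dots,V_i)$, the increments of $A'$ are those of a simple random walk independent of $A'_0$. Hence we have obtained a hybrid of order $i+1$.

\smallskip
\underline{Estimate.} Let $\Omega_0:=\{M^0_H=\dots=M^N_H\}$. By Lemma \ref{lem:absorb}(i) we can choose $H$ so large that $\P(\Omega_0^c)\le e^{-N}$. Fix $k\le N$. Then
\[
\|(S_k-V_k)\ind_{\Omega_0^c}\|_{L^p}\le3Ne^{-N/p}\le3p.
\]
For $i<k$ let $E_i:=\{M^{i+1}_k\ne M^i_k,\ M^{i+1}_H=M^i_H\}\in\cG_{i+1}$. We have $M^0_k=S_k+\eta_0$ and $M^k_k=V_k+\eta_k$. So Lemma \ref{lem:absorb}(ii) gives
\[
|S_k-V_k|\le4+8\sum_{i<k}\ind_{E_i}\qquad\text{on }\Omega_0.
\]
By construction, $\P(E_i|\cG_i)$ is the conditional probability in Lemma \ref{lem:absorb}(iii) with $r=k-i-1$, for the admissible pair determined by $V_i$. Applying that estimate conditionally on $V_i$, we get
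\[
\Big\|\sum_{i<k}\P(E_i|\cG_i)\Big\|_{L^p}\le c\sum_{r\ge1}\min\{1,(p/r)^{3/2}\}\le cp.
\]
The assertion now follows from (E3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Fix $N$ and glue together the couplings of Proposition \ref{prop:doubling} for the lengths $N,4N,\dots,4^{N-1}N$. This yields simple random walks $S^{(0)},\dots,S^{(N)}$ such that, for $k\le N$,
\[
\nx{S^{(0)}_k-2^{-N}S^{(N)}_{4^Nk}}{1}\le\sum_{i<N}2^{-i}\nx{S^{(i)}_{4^ik}-\tfrac12S^{(i+1)}_{4^{i+1}k}}{1}\le2c.
\]
Extend the walks to infinite time. The laws of $(S^{(0)}_k,2^{-N}S^{(N)}_{4^Nk})_{k\ge0}$, $N\in\N$, are tight in the product topology. Under any limit point the first component is a simple random walk. By the central limit theorem, the second is a Brownian motion observed at integer times. The bounds on the $L^p$-norms pass to the limit by lower semicontinuity. We fill in independent Brownian bridges and apply (E1).
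\end{proof}

The coupling used in Theorem \ref{thm:path} is the following one.

\begin{cor}\label{cor:coupling}
Let $t\in[0,T[$ and $t^*:=\overline{(t+T)/2}$. There are a coupling $(\cB,\cB^n)$ and $c=c(d)$ such that $D_s:=\cB^{t,0}_s-\cB^{n,t,0}_s$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $\nx{D_s}1\le c\sqrt h$ for all $s\in[t,T]$.
\item There is $\Lambda\ge0$ with $\nx\Lambda1\le c$ and $|D_s|\le c\sqrt h\,\big[\Lambda+\log\big(2+\frac{T-s}h\big)\big]$ for all $s\in[t,T]$.
\item The increments of the pair $(\cB,\cB^n)$ after $t^*$ are independent of its path on $[0,t^*]$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $2d$ independent copies of the pair in Theorem \ref{thm:coupling}. In each coordinate, run one copy for $t^*/h$ units of time and continue with the increments of another. Rescale time by $h$ and space by $\sqrt h$. Then (iii) holds, and $\nx{\cB_{t_k}-\cB^n_{t_k}}1\le c\sqrt h$ for all $k$. The oscillation of $\cB$ over a grid interval obeys the same bound. So for some $c_1=c_1(d)$ the variables
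\[
\Gamma_k:=h^{-\frac12}\sup\{|D_s|:s\in[t,T],\ \underline s=t_k\},\qquad\underline t\le t_k\le T,
\]
satisfy $\E e^{\Gamma_k/c_1}\le2$. This gives (i). For (ii) put $\Lambda:=\log\big(1+\sum_k(n-k+1)^{-2}e^{\Gamma_k/c_1}\big)$. Then $\E e^\Lambda\le5$ and $\Gamma_k\le c_1[\Lambda+2\log(n-k+1)]$. Finally, $n-k+1\le2+(T-s)/h$ if $\underline s=t_k$.
\end{proof}

\section{Regularity properties of \texorpdfstring{$u$}{u} and \texorpdfstring{$\nabla u$}{its gradient}}\label{sec:reg}

Let $P_s\varphi(x):=\E\varphi(x+B_s)$, so that $\nabla P_s\varphi(x)=s^{-1}\E[\varphi(x+B_s)B_s]$. We use the classical estimates
\begin{equation}\label{eq:heat}
\begin{gathered}
|P_s\varphi|_\ep+\sqrt s\,|\nabla P_s\varphi|_\ep\le c|\varphi|_\ep,\qquad\|P_s\varphi-\varphi\|_\infty\le c\,s^{\frac\ep2}|\varphi|_\ep,\\
\|\nabla^iP_s\varphi\|_\infty\le c\,s^{\frac{\ep-i}2}|\varphi|_\ep\quad(i=1,\dots,4).
\end{gathered}
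\end{equation}
For $d=1$, bounds of the following kind can be found in \cite{BGGL21,DGGLN}. We include a proof for all $d$.

\begin{prop}\label{prop:reg}
Under Assumption \ref{hyp} there is a continuous function $F$ on $[0,T[\times\R^d$ such that
\begin{equation}\label{eq:mild}
u=v+w,\qquad v(t):=P_{T-t}g,\qquad w(t):=\int_t^TP_{s-t}F(s)\,ds
\end{equation}
satisfies
\begin{equation}\label{eq:F}
F(t,x)=f\big(t,x,u(t,x),\nabla u(t,x),\mu_t,\nu_t\big),\quad\mu_t:=[u(t,B^{t_o,\xi}_t)],\quad\nu_t:=[\nabla u(t,B^{t_o,\xi}_t)].
\end{equation}
The pair $(u(s,B^{t,x}_s),\nabla u(s,B^{t,x}_s))$ is the square integrable solution of \eqref{eq:BSDE}. With $\tau:=T-t$ one has
\begin{gather}
|F(t)|_\ep\le c\,\tau^{-\frac12},\qquad|F(t,x)|\le c\,(\tau^{-\frac12}+|x|^\ep),\label{eq:Fbounds}\\
|u(t)|_\ep+\sqrt\tau\,|\nabla u(t)|_\ep+|\nabla w(t)|_\ep\le c,\qquad\|\nabla^iu(t)\|_\infty\le c\,\tau^{\frac{\ep-i}2}\quad(i=1,2).\label{eq:ubounds}
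\end{gather}
\end{prop}

\begin{proof}
For $\lambda>0$ and continuous $F$ put
\[
\|F\|:=\sup_{t,x}\sqrt\tau e^{-\lambda\tau}\frac{|F(t,x)|}{1+|x|^\ep},\qquad\langle F\rangle:=\sup_t\sqrt\tau e^{-\lambda\tau}|F(t)|_\ep.
\]
If $\|F\|<\infty$, define $u$ by \eqref{eq:mild} and let $\mathcal TF$ be the right-hand side of the first equation in \eqref{eq:F}. It is continuous by dominated convergence. Splitting the integral at the midpoint shows that
\[
\int_t^T\frac{e^{-\lambda(s-t)}}{\sqrt{s-t}\,\sqrt{T-s}}\,ds\le\frac c{\sqrt{\lambda\tau}}.
\]
We combine this with \eqref{eq:heat}, the formula for $\nabla P_s$, and Assumption \ref{hyp}. For the measure arguments we use $\cW_2([\eta],[\eta'])\le\|\eta-\eta'\|_{L^2}$ and $\|1+|B^{t_o,\xi}_t|^\ep\|_{L^2}\le c$. The result is
\[
\|\mathcal T0\|\le c_1,\qquad\|\mathcal TF-\mathcal TF'\|\le\frac{c_1}{\sqrt\lambda}\|F-F'\|,\qquad\langle\mathcal TF\rangle\le c_1+\frac{c_1}{\sqrt\lambda}\langle F\rangle,
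\]
with $c_1$ independent of $\lambda$. For $\lambda:=4c_1^2$ the map $\mathcal T$ is therefore a contraction of the complete metric space $\{F:\|F\|\le2c_1,\ \langle F\rangle\le2c_1\}$. Its fixed point satisfies \eqref{eq:F} and the first bound in \eqref{eq:Fbounds}, and $|u(t,x)|\le c(1+|x|^\ep)$. Inserting \eqref{eq:heat} into \eqref{eq:mild} and evaluating beta integrals gives \eqref{eq:ubounds}. The second bound in \eqref{eq:Fbounds} then follows from \eqref{eq:F}.

For $\ep$-H\"older $\varphi$ and $s\le r$, It\^o's formula gives
\[
\varphi(B^{t,x}_r)=P_{r-s}\varphi(B^{t,x}_s)+\int_s^r\nabla P_{r-q}\varphi(B^{t,x}_q)\cdot dB_q.
\]
Apply this to $g$ with $r=T$, and to $F(r)$, and integrate the latter identity over $r\in[s,T]$. The stochastic Fubini theorem applies by \eqref{eq:heat} and \eqref{eq:Fbounds}, and it yields \eqref{eq:BSDE}, also for the starting point $(t_o,\xi)$. Uniqueness follows from the usual weighted $L^2$-estimate for the difference of two solutions, which uses only the Lipschitz constant $L$; see \cite{BLP09} and \cite[Theorem A.1]{Li18}.
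\end{proof}

For $\ep=1$ the bound $|\nabla^2u|^2\le c/\tau$ just fails to be integrable. We replace it by a bound that depends on the position. Put
\[
q_\tau(z):=\tau^{-\frac d2}\Big(1+\frac{|z|}{\sqrt\tau}\Big)^{-d-1},\qquad\Psi(\tau,\cdot):=q_\tau*|\nabla^2P_{\tau/2}\,g|^2.
\]
The integral of $q_\tau$ is finite and independent of $\tau$, and
\begin{equation}\label{eq:shift}
q_\tau(z+a)\le\Big(1+\frac{|a|}{\sqrt\tau}\Big)^{d+1}q_\tau(z),\qquad\Psi(\tau,z+a)\le\Big(1+\frac{|a|}{\sqrt\tau}\Big)^{d+1}\Psi(\tau,z).
\end{equation}

\begin{lemma}\label{lem:square}
Let $\ep=1$, $t\in[0,T[$, $\sigma:=T-t$ and $x\in\R^d$.
\begin{enumerate}[\rm(i)]
\item For $0<\tau\le T$ and $z,a\in\R^d$ one has $\Psi(\tau,z)\le c/\tau$ and
\[
|\nabla u(T-\tau,z+a)-\nabla u(T-\tau,z)|^2\le c\,\big[|a|^2(1+\Psi(\tau,z))+\ind_{\{\tau\le|a|^2\}}\big].
\]
\item The variable $I:=\int_t^T\Psi(T-s,B^{t,x}_s)\,ds$ satisfies $\nx I1\le c$.
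\item The function $\Phi(z):=\int_0^\sigma\Psi(\tau,z)\,d\tau$ satisfies $\int_{\R^d}\Phi(z)^p\,q_\sigma(z-x)\,dz\le(cp)^p$ for $p\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_r$ be the density of $B_r$.

(i) The first bound follows from \eqref{eq:heat}. By Jensen's inequality and $\phi_{\tau/2}\le cq_\tau$,
\[
|\nabla^2P_\tau g|^2\le P_{\tau/2}|\nabla^2P_{\tau/2}\,g|^2\le c\,\Psi(\tau,\cdot).
\]
If $|a|^2<\tau$, apply the mean value theorem and \eqref{eq:shift} to $\nabla v$, and use $|\nabla w(T-\tau)|_1\le c$. Otherwise use that $\nabla u$ is bounded.

(ii) For each $z$, the martingale $(\nabla P_{\sigma-s}g(z+B_s))_{s<\sigma}$ is bounded by $K$. It\^o's isometry gives
\begin{equation}\label{eq:carleson}
\int_0^\sigma P_{\sigma-r}|\nabla^2P_rg|^2(z)\,dr\le K^2.
\end{equation}
For $0<\tau<\sigma$ we claim that
\[
\phi_{\sigma-\tau}*q_\tau\le c\,q_\sigma\le c'\,q_\sigma*\phi_{\sigma-\tau/2}.
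\]
Both factors on the left have bounded integrals and are at most $c\sqrt\sigma|z|^{-d-1}$, and one of them is bounded by $c\sigma^{-d/2}$. So their convolution is at most $c\min\{\sigma^{-d/2},\sqrt\sigma|z|^{-d-1}\}$, which proves the first inequality. The second follows from \eqref{eq:shift}. By the claim and \eqref{eq:carleson},
\[
\E I=\int_0^\sigma\big(\phi_{\sigma-\tau}*\Psi(\tau,\cdot)\big)(x)\,d\tau\le c\,\Big(q_\sigma*\int_0^\sigma P_{\sigma-\tau/2}|\nabla^2P_{\tau/2}\,g|^2\,d\tau\Big)(x)\le c.
\]
This is uniform in $(t,x)$, so the Markov property and (E2) give (ii).

(iii) Condition on $B^{t,x}_T=z$, where $|z-x|\le\sqrt\sigma$. Then $B^{t,x}_{T-\tau}-z$ has second moment at most $(d+1)\tau$. Hence \eqref{eq:shift} gives $\Phi(z)\le c\,\E[I\,|\,B^{t,x}_T=z]$. On this ball the density of $B^{t,x}_T$ is at least $\sigma^{-d/2}/c$. By Jensen's inequality and (ii),
\[
\sigma^{-\frac d2}\int_{|z-x|\le\sqrt\sigma}\Phi(z)^p\,dz\le(cp)^p.
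\]
This holds for every centre $x'$ in place of $x$. Integrate it against $q_\sigma(x'-x)\,dx'$ and use \eqref{eq:shift}.
\end{proof}

\section{Local errors of the discrete scheme}\label{sec:local}

We have $h^\alpha+h^{\ep/2}\le c\varrho_n$. The increments of $B^n$ are bounded by $n\sqrt{dh}=\sqrt{dTn}$, and $n^{\ep/2-1}\le\varrho_n$. Therefore, on every path,
\begin{equation}\label{eq:weight}
\omega_n(B^{n,t,x}_s)\le c\,\omega_n(x).
\end{equation}
For $0\le k<n$ and $0<\tau\le T$ we put
\[
a_k:=\frac h{\sqrt{T-t_k}}+\frac1{(n-k)^{3/2}},\qquad\chi(\tau):=h^{\frac\ep2}+\tau^{\frac{\ep-1}2}\min\Big\{1,\frac h\tau\Big\}.
\]
Direct computation gives
\begin{equation}\label{eq:chi}
\sum_{k<n}a_k\le c,\qquad\chi(\tau)\le c\,h^{\frac\ep2}\tau^{-\frac12},\qquad\int_0^T\chi(\tau)^2d\tau\le c\,h^\ep.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose Assumption \ref{hyp} and $0\le k<n$. Then
\begin{enumerate}[\rm(i)]
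\item $|u(s,x)-u(s',x)|\le c\,\omega_n(x)$ for $s,s'\in[t_k,t_{k+1}]$,
\item $\|\nabla u(s)-\nabla^hu(t_{k+1})\|_\infty\le c\,\chi(T-s)$ for $s\in[t_k,t_{k+1}[$,
\item $\|(P_h-Q)u(t_{k+1})\|_\infty\le c\,h^{\ep/2}a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le s'$, equation \eqref{eq:mild} implies
\begin{equation}\label{eq:flow}
u(s)=P_{s'-s}u(s')+\int_s^{s'}P_{r-s}F(r)\,dr.
\end{equation}
The same identity holds for $w$, and it holds for $v$ without the integral.

(i) By \eqref{eq:flow}, \eqref{eq:Fbounds} and \eqref{eq:ubounds}, the difference is at most $c\,(h^{\ep/2}+\sqrt h+h|x|^\ep)$.

(ii) Let $\tau:=T-s$. If $k=n-1$, then $\tau\le h$, and both $\nabla u(s)$ and $\nabla^hg$ are bounded by $c\tau^{(\ep-1)/2}$. Now let $k\le n-2$, so that $\tau>h$ and $T-t_{k+1}\ge\tau/2$. Taylor's formula and the symmetry of $\zeta$ and $B$ give, for $0\le r\le h$,
\[
\|\nabla^h\varphi-\nabla\varphi\|_\infty+\|P_r\nabla\varphi-\nabla\varphi\|_\infty\le c\min\big\{h\|\nabla^3\varphi\|_\infty,\ h^{\frac\ep2}|\nabla\varphi|_\ep\big\}.
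\]
For $\varphi=v(t_{k+1})$ the first bound is at most $ch\tau^{(\ep-3)/2}$. For $\varphi=w(t_{k+1})$ the second is at most $ch^{\ep/2}$. The gradient of the integral in \eqref{eq:flow}, with $s'=t_{k+1}$, is at most $c\tau^{-1/2}h^{(1+\ep)/2}\le ch^{\ep/2}$.

(iii) The mixed moments of $\sqrt h\zeta$ and $B_h$ agree up to order three. By Taylor's formula and \eqref{eq:heat},
\[
\|(P_h-Q)P_r\varphi\|_\infty\le c|\varphi|_\ep\min\{h^{\frac\ep2},h^2r^{\frac\ep2-2}\}\le c|\varphi|_\ep\,h^{\frac\ep2}\Big(1+\frac rh\Big)^{-\frac32}.
\]
So $v$ contributes at most $ch^{\ep/2}(n-k)^{-3/2}$. The contribution of $w$ is at most
\[
c\,h^{\frac\ep2}\int_{t_{k+1}}^T\Big(\frac h{s-t_k}\Big)^{\frac32}\frac{ds}{\sqrt{T-s}}\le c\,h^{\frac\ep2}\frac h{\sqrt{T-t_k}},
\]
where we split the integral at $(t_k+T)/2$.
\end{proof}

\section{From continuous to discrete in one step}\label{sec:global}

We now compare the scheme directly with $u$, including the mean field terms. Put
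\[
e_k:=U_k-u(t_k),\qquad G_k:=e_k-Qe_{k+1},\qquad\|\varphi\|_\omega:=\sup_x\frac{|\varphi(x)|}{\omega_n(x)}.
\]

\begin{prop}\label{prop:global}
Suppose Assumption \ref{hyp} and $n\ge n_0$. For $j\le k<n$ and $x\in\R^d$ one has
\begin{gather}
\sum_{l=j}^{n-1}\|G_l\|_\omega+\|e_k\|_\omega+\sqrt{T-t_k}\,\|\nabla^he_{k+1}\|_\omega\le c,\label{eq:global}\\
\Big\|\sum_{l=k}^{n-1}h\,\big|\nabla^he_{l+1}(B^{n,t_k,x}_{t_l})\big|^2\Big\|_{L^{\exp(1)}}\le c\,\omega_n(x)^2.\label{eq:bmo}
\end{gather}
\end{prop}

\begin{proof}
Write $b_k:=\|G_k\|_\omega$, $y_k:=\|e_k\|_\omega$ and $z_k:=\|\nabla^he_{k+1}\|_\omega$.

\smallskip
\underline{Propagation.} Since $e_n=0$, we have $e_k=\sum_{l\ge k}Q^{l-k}G_l$. Exchangeability of the steps gives $\nabla^hQ^{i-1}\varphi(x)=t_i^{-1}\E[\varphi(x+B^n_{t_i})B^n_{t_i}]$ for $i\ge1$. With \eqref{eq:weight} we obtain
\begin{equation}\label{eq:yz}
y_k\le c\sum_{l\ge k}b_l,\qquad z_k\le c\sum_{l>k}\frac{b_l}{\sqrt{t_l-t_k}}.
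\end{equation}

\underline{The generators.} Let $F^n_k(x)$ be the value of $f$ in \eqref{eq:scheme}. By \eqref{eq:flow},
\begin{equation}\label{eq:G}
G_k=\int_{t_k}^{t_{k+1}}\big(F^n_k-P_{s-t_k}F(s)\big)\,ds+(Q-P_h)u(t_{k+1}).
\end{equation}
Fix $s\in[t_k,t_{k+1}[$ and let $\tau:=T-s$. By \eqref{eq:Fbounds}, $\|P_{s-t_k}F(s)-F(s)\|_\infty\le c\varrho_n\tau^{-1/2}$. Next we compare the arguments of $f$ in $F^n_k(x)$ and in $F(s,x)$. The two times differ by at most $h$, and both are at most $T-\tau/2$. They therefore contribute at most $ch^\alpha\tau^{-1/2}$. By Lemma \ref{lem:local} and \eqref{eq:chi},
\begin{equation}\label{eq:args}
\begin{aligned}
|U_i(x)-u(s,x)|&\le|e_i(x)|+c\,\omega_n(x)\qquad(i=k,k+1),\\
|\Delta_k(x)-\nabla u(s,x)|&\le(z_k+c\tau^{-\frac12})\,\omega_n(x).
\end{aligned}
\end{equation}
For the laws, take the coupling of Corollary \ref{cor:coupling} with $t=t_o$, independent of $\xi$. For $i=k,k+1$ the variables $X_i:=\cB^{n,t_o,\xi}_{t_i}$ satisfy
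\begin{equation}\label{eq:laws}
\big\||X_i-\cB^{t_o,\xi}_s|^\ep\big\|_{L^2}\le c\varrho_n\qquad\text{and}\qquad\|\omega_n(X_i)\|_{L^2}\le c\varrho_n.
\end{equation}
If $s<t_o$, the first bound is immediate from $\cB^{t_o,\xi}_s=\xi=X_j$. Combining \eqref{eq:args}, \eqref{eq:laws} and the H\"older bounds in \eqref{eq:ubounds}, we find
\[
\cW_2\big([U_{k+1}(X_{k+1})],\mu_s\big)+\cW_2\big([\Delta_k(X_k)],\nu_s\big)\le c\varrho_n\,(y_{k+1}+z_k+\tau^{-\frac12}).
\]
We insert these estimates and Lemma \ref{lem:local}(iii) into \eqref{eq:G}. Since $\int_{t_k}^{t_{k+1}}(T-s)^{-1/2}ds\le2a_k$, this gives
\[
|G_k|\le hL|e_k|+c\,\big[a_k+h(y_{k+1}+z_k)\big]\,\omega_n.
\]
Now $|e_k|\le|G_k|+c\,y_{k+1}\omega_n$ and $hL\le\frac12$. With \eqref{eq:yz} we arrive at
\begin{equation}\label{eq:volterra}
b_k\le c\,a_k+c\sum_{l>k}\frac{h\,b_l}{\sqrt{t_l-t_k}}.
\end{equation}
In particular, all $b_k$ are finite by backward induction.

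\smallskip
\underline{Estimate \eqref{eq:global}.} Multiply \eqref{eq:volterra} by $e^{\lambda t_k}$ and sum over $k$. Since $\sum_{i\ge1}he^{-\lambda t_i}t_i^{-1/2}\le\sqrt{\pi/\lambda}$,
\[
\sum_ke^{\lambda t_k}b_k\le c\,e^{\lambda T}+c\sqrt{\pi/\lambda}\,\sum_le^{\lambda t_l}b_l.
\]
A large $\lambda=\lambda(\Theta)$ gives $\sum_kb_k\le c$, and hence $y_k\le c$. Inserting \eqref{eq:volterra} into the second bound of \eqref{eq:yz} yields
\[
z_k\le c\sum_{l>k}\frac{a_l}{\sqrt{t_l-t_k}}+c\sum_{i>k}b_i\sum_{k<l<i}\frac1{\sqrt{(l-k)(i-l)}}\le\frac c{\sqrt{T-t_k}}.
\]
Here we used that $\sum_{k<l<i}((l-k)(i-l))^{-1/2}\le c$ for all $i\le n$, and that $\sum_{k<l<n}(n-l)^{-3/2}(l-k)^{-1/2}\le c(n-k)^{-1/2}$.

\smallskip
\underline{Estimate \eqref{eq:bmo}.} Now let $X_l:=B^{n,t_k,x}_{t_l}$, and let $\E_l$ be the conditional expectation given $\zeta_1,\dots,\zeta_l$. The variables
\[
N_l:=e_{l+1}(X_{l+1})-Qe_{l+1}(X_l)=e_{l+1}(X_{l+1})-e_l(X_l)+G_l(X_l)
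\]
are martingale differences. By \eqref{eq:global} and \eqref{eq:weight}, $|\sum_{l\ge i}N_l|\le c\,\omega_n(x)$ for all $i\ge k$. The coordinates of $\zeta_{l+1}$ are orthonormal, so Bessel's inequality gives
\[
h|\nabla^he_{l+1}(X_l)|^2=|\E_l[N_l\zeta_{l+1}]|^2\le\E_lN_l^2.
\]
Thus $\E_i\sum_{l\ge i}h|\nabla^he_{l+1}(X_l)|^2\le\E_i\big(\sum_{l\ge i}N_l\big)^2\le c\,\omega_n(x)^2$, and (E2) applies.
\end{proof}

\section{Proof of Theorems \ref{thm:general}--\ref{thm:lower} and Corollary \ref{cor:initial}}\label{sec:proofs}

In this section we abbreviate $X_s:=\cB^{t,x}_s$, $X^n_s:=\cB^{n,t,y}_s$, $\tau:=T-s$, and
\[
\mathcal S:=\int_t^T|\nabla u(s,X_s)-\nabla u(s,X^n_s)|^2\,ds.
\]
By \eqref{eq:ubounds}, the moduli of continuity of $u(s)$ and $\nabla u(s)$ are bounded by constant multiples of
\[
\kappa_0(\tau,a):=\min\{a^\ep,\ a\tau^{\frac{\ep-1}2}\}\qquad\text{and}\qquad\kappa_1(\tau,a):=\min\{\tau^{\frac{\ep-1}2},\ a\tau^{\frac\ep2-1}\},
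\]
respectively, where $\kappa_0(0,a):=a^\ep$. Both are nondecreasing and subadditive in $a\ge0$. Splitting at $\tau=a^2$ gives
\begin{equation}\label{eq:kappa}
\int_0^T\kappa_1(\tau,a)^2\,d\tau\le\begin{cases}c\,a^{2\ep}&\text{if }\ep<1,\\ c\,a^2(1+\log^+(1/a))&\text{if }\ep=1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $s\in[t_k,t_{k+1}[$ we have
\[
u(s)-U^n(s)=[u(s)-u(t_k)]-e_k,\qquad\nabla u(s)-\Delta^n(s)=[\nabla u(s)-\nabla^hu(t_{k+1})]-\nabla^he_{k+1}.
\]
So \eqref{eq:pointwise} for $x=y$ follows from Lemma \ref{lem:local}, \eqref{eq:chi} and \eqref{eq:global}. The general case then follows from \eqref{eq:ubounds}.

Evaluate the second identity along $X^n$, and use the integral bound in \eqref{eq:chi}, \eqref{eq:bmo} and (E1). For every coupling this gives
\begin{equation}\label{eq:EZ}
\cE_Z\le\sqrt{\mathcal S}+\Xi_2\,\omega_n(y)\qquad\text{with}\qquad\nx{\Xi_2}{1/2}\le c.
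\end{equation}
Moreover $\mathcal S\le c\int_0^T\kappa_1(\tau,D_*)^2d\tau$. For $\ep<1$, \eqref{eq:kappa} now yields \eqref{eq:general} with a constant $\Xi_1$. For $\ep=1$, Lemma \ref{lem:square}(i) gives in addition $\mathcal S\le cD_*^2(1+I)$, where $I:=\int_t^T\Psi(\tau,X_s)\,ds$. By Lemma \ref{lem:square}(ii) we may take $\Xi_1:=c\big(1+\min\{I,\log^+(1/D_*)\}\big)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We use the coupling of Corollary \ref{cor:coupling}. Then $X_s-X^n_s=x-y+D_s$, and
\begin{equation}\label{eq:envelope}
|X_s-X^n_s|\le A+c\sqrt h\,\ell(\tau/h),\qquad A:=|x-y|+c\sqrt h\,\Lambda,\quad\ell(r):=\log(2+r).
\end{equation}

\underline{The process $Y$.} By \eqref{eq:pointwise}, \eqref{eq:weight} and $U^n(T)=g$, for $s\in[t,T]$,
\[
|\cY^{t,x}_s-\cY^{n,t,y}_s|\le c\,\kappa_0(\tau,|X_s-X^n_s|)+c\,\omega_n(y).
\]
For $\ep=1$ this and Corollary \ref{cor:coupling}(i) give the bound for the first term in \eqref{eq:pathZ1}. For all $\ep$, \eqref{eq:envelope} and subadditivity give
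\[
\cE_Y\le cA^\ep+c\,h^{\frac\ep2}\sup_{0\le r\le n}\kappa_0(r,\ell(r))+c\,\omega_n(y).
\]
The supremum is bounded uniformly in $n$ if $\ep<1$, and it equals $\log(2+n)$ if $\ep=1$. By (E1), $\nx{A^\ep}{\ep}\le c\,(|x-y|^\ep+h^{\ep/2})$. This proves the assertions on $\cE_Y$.

\smallskip
\underline{The process $Z$ for $\ep<1$.} By \eqref{eq:envelope}, \eqref{eq:kappa} and the substitution $\tau=hr$,
\[
\mathcal S\le cA^{2\ep}+c\,h^\ep\int_0^\infty\min\{r^{\ep-1},\ \ell(r)^2r^{\ep-2}\}\,dr\le c\,(A^{2\ep}+h^\ep).
\]
Together with \eqref{eq:EZ} this proves \eqref{eq:path<1}.

\smallskip
\underline{The process $Z$ for $\ep=1$.} We show that
\begin{equation}\label{eq:goal}
\|\mathcal S\|_{L^p}\le c\,\big[p\,|x-y|^2+h\,p^3\log^2(2p)\big]\qquad\text{for }p\ge1.
\end{equation}
Since $\|\sqrt{\mathcal S}\|_{L^p}\le\|\mathcal S\|_{L^p}^{1/2}$, this and \eqref{eq:EZ} imply \eqref{eq:pathZ1}. If $\sigma:=T-t\le4h$, then $\mathcal S\le ch$ because $\nabla u$ is bounded. So let $\sigma>4h$. Then $t^*-t\ge\sigma/2$ and $T-t^*\ge\sigma/4$.

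We apply Lemma \ref{lem:square}(i) with $z=X_s$. In \eqref{eq:envelope} we have $c\sqrt h\,\ell(\tau/h)\le c'\sqrt h+\frac12\sqrt\tau$. Hence $\tau\le|X_s-X^n_s|^2$ forces $\tau\le c(A^2+h)$. On $[t,t^*]$ we use $\Psi\le c/\sigma$, and on $[t^*,T]$ we write $D_s=D_{t^*}+D'_s$. For any $R>0$ we obtain
\begin{equation}\label{eq:split}
\mathcal S\le c\,\Big[A^2+h+\frac1\sigma\int_t^T|D_s|^2ds+(1+I)\big(|x-y|^2+|D_{t^*}|^2+R^2h\big)+J\Big],
\end{equation}
where $I=\int_t^T\Psi(\tau,X_s)\,ds$ and
\[
J:=\int_{t^*}^T\Psi(\tau,X_s)\,|D'_s|^2\,\ind_{\{|D'_s|>R\sqrt h\}}\,ds.
\]
By \eqref{eq:shift},
\[
J\le\int_{t^*}^T\Psi(\tau,X_T)\,\eta_s\,ds,\qquad\eta_s:=\Big(1+\frac{|X_T-X_s|}{\sqrt\tau}\Big)^{d+1}|D'_s|^2\,\ind_{\{|D'_s|>R\sqrt h\}}.
\]
H\"older's inequality, Corollary \ref{cor:coupling}(i) and (E1) give $\|\eta_s\|_{L^{2p}}\le c\,p^{\frac{d+1}2}p^2h\,e^{-R/(cp)}$. We choose $R:=c_2\,p\log(2p)$, with $c_2=c_2(d)$ so large that $\|\eta_s\|_{L^{2p}}\le ch$.

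By Corollary \ref{cor:coupling}(iii), $X_{t^*}$ is independent of the pair formed by $(\eta_s)$ and $\Gamma:=X_T-X_{t^*}$. Its density is at most $c\,q_\sigma(\cdot-x)$. We integrate over $X_{t^*}$ first, substitute $z=X_{t^*}+\Gamma$, and use \eqref{eq:shift}. This gives
\begin{align*}
\E J^p&\le c\int_{\R^d}q_\sigma(z-x)\,\E\bigg[\Big(1+\frac{|\Gamma|}{\sqrt\sigma}\Big)^{d+1}\Big(\int_{t^*}^T\Psi(\tau,z)\,\eta_s\,ds\Big)^p\bigg]dz\\
&\le c\,\sup_s\|\eta_s\|_{L^{2p}}^p\int_{\R^d}q_\sigma(z-x)\,\Phi(z)^p\,dz\ \le\ (c\,p\,h)^p.
\end{align*}
In the second line we used the inequalities of Cauchy--Schwarz and Minkowski, and then Lemma \ref{lem:square}(iii). The other terms in \eqref{eq:split} are bounded in $L^p$ by the right-hand side of \eqref{eq:goal}, by Corollary \ref{cor:coupling}, Lemma \ref{lem:square}(ii) and H\"older's inequality. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
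(i) For every coupling,
\begin{equation}\label{eq:meanZ}
\E\,\cE_Z\ge\Big|\int_0^1\big(\E\cZ^{0,0}_s-\E\cZ^{n,0,0}_s\big)\,ds\Big|,
\end{equation}
and the right-hand side does not depend on the coupling.

If $\ep/2\le\alpha$, take $f:=0$ and $g(x):=h^{\ep/2}\cos(2\pi x/\sqrt h)(1+\sin x)$. From $|g|\le2h^{\ep/2}$ and $|g'|\le14h^{(\ep-1)/2}$ we get $|g|_\ep\le14$. All frequencies of $g$ are at least $2\pi\sqrt n-1$, so $u(0,0)$ and $\nabla u(0,0)$ are $O(e^{-n})$. On the lattice $\sqrt h\,\mathbb Z$ we have $g(x)=h^{\ep/2}(1+\sin x)$, and therefore
\[
U^n(0,0)=h^{\frac\ep2},\qquad\Delta^n(0,0)=h^{\frac\ep2}\,\frac{\sin\sqrt h}{\sqrt h}\,(\cos\sqrt h)^{n-1}=\big(e^{-\frac12}+o(1)\big)h^{\frac\ep2}.
\]
Since $f=0$, we have $\E\cZ^{0,0}_s=\nabla u(0,0)$ and $\E\cZ^{n,0,0}_s=\Delta^n(0,0)$ for all $s<1$. Now apply \eqref{eq:meanZ}.

If $\alpha<\ep/2$, take $g:=0$ and $f(t,x):=h^\alpha\sin^2(\pi t/h)(1+\sin x)$. Its H\"older constants in $t$ and $x$ are at most $2\pi$ and $2$. It vanishes at the grid times, so $U^n=\Delta^n=0$. On the other hand, $u(0,0)=h^\alpha/2$ and
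\[
\int_0^1\E\cZ^{0,0}_s\,ds=h^\alpha\int_0^1r\sin^2(\pi r/h)\,e^{-r/2}\,dr\ge\frac{h^\alpha}{4\sqrt e}.
\]

(ii) Here $\cY^{0,0}=\cB$ and $\cY^{n,0,0}=\cB^n$, and we use the classical argument behind the results of B\'artfai \cite{Bar66} and Erd\H{o}s and R\'enyi \cite{ER70}. Divide the grid into $\lfloor n/l\rfloor$ blocks of $l:=\lfloor\frac15\log n\rfloor$ steps. For large $n$, the increment of $\cB$ over a block exceeds $2l\sqrt h$ with probability $\P(B_1>2\sqrt l)\ge e^{-3l}\ge n^{-3/5}$. By independence, this happens in some block with probability at least $\frac12$. The increment of $\cB^n$ over a block is at most $l\sqrt h$. Hence $\P(\cE_Y\ge l\sqrt h/2)\ge\frac12$.

(iii) We have $u(0)=eP_1g$ and $U^n(0)=(1-h)^{-n}Q^ng$. So the limit equals $(1-h)^{-n}-e\ge e^{1+h/2}-e\ge h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:initial}]
Fix a joint law of $(\xi,\xi')$, and replace $\varrho_n$ by $\varrho_n+\||\xi-\xi'|^\ep\|_{L^2}$ everywhere, including in $\omega_n$. Then \eqref{eq:weight} and Lemma \ref{lem:local} remain true. The initial value of the scheme enters the proofs only through \eqref{eq:laws}. With $X_i:=\cB^{n,t_o,\xi'}_{t_i}$, both bounds there hold for the enlarged $\varrho_n$. The constants do not depend on the joint law, so we may choose one for which $\||\xi-\xi'|^\ep\|_{L^2}$ exceeds its infimum by at most $1/n$.
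\end{proof}

\end{document}
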